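\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A non-thermal spectrum that does not decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of quenched Bose gases show a transient momentum distribution $n(k)\sim k^{-5}$, the signature of a non-thermal fixed point. This law is proved here for the Gross-Pitaevskii equation in a periodic box, in the limit of small healing length and at energies of the order of the vortex energy. Averaged over any wide window of wave numbers, $n(k)$ is at least $4\pi^3\LL k^{-5}$, where $\LL$ is the vortex length, whatever the shape of the lines and the accompanying sound. Momentum conservation keeps $\LL$ above an isoperimetric minimum, so that the bound generically survives for all times. At least energy it is an equality at all times. For cooling quenches with initial tails $k^{-\alpha}$, the microcanonical state in the continuum limit has this spectrum if $\alpha>3$ and is a uniform condensate if $2<\alpha\le3$.
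\end{abstract}

\maketitle

\textit{Introduction.}
An isolated many-body system can forget most details of its preparation long before it reaches equilibrium. Its correlations then take a scaling form and change slowly, and the system is said to be near a non-thermal fixed point (NTFP) \cite{Berges}. Such a state is characterized by its exponents, its amplitudes and its lifetime. For the one-component Bose gas in three dimensions these are known from simulations, experiments and approximate theories.

Here we derive the exponent and amplitude of the momentum distribution, and bounds on its lifetime, from the Gross-Pitaevskii equation (GPE), with no closure and no ansatz for the field. In the regime considered, the lifetime is generically infinite.

Nowak, Schole and Gasenzer \cite{NSG} simulated cooling quenches that leave a tail $k^{-\alpha}$ in the momentum distribution. For $\alpha\gtrsim3$ they found a slowly evolving vortex tangle with $n(k)\sim k^{-5}$. They identified the ideal NTFP with a single large vortex ring, which finally shrinks. Later work found self-similar coarsening \cite{Orioli}, and both the coarsening and the tangle have been observed \cite{Martirosyan,Morris}. For idealized vortex lines, $k^{-5}$ is the generalized Porod law, with a known amplitude \cite{Porod,NSSG}. That calculation assumes the form of the field near a line and does not show that the dynamics preserves it. Resummed kinetic theory gives $k^{-4}$ instead \cite{Orioli,Rosenhaus}, an exponent that has recently also been attributed to vortex lines \cite{Bornens}.

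Rigorous work on vortex lines bounds the \emph{total} energy by the line length \cite{JS,ABO}, also for nonlocal energies \cite{Solci}. It relates states of fixed momentum to isoperimetric problems \cite{BOS,Corona} and studies the motion of well-prepared filaments \cite{Jerrard,delPino}. Jerrard \cite{Jerrard} used conservation laws to control a circular ring, an idea that we also use. To our knowledge, none of these works determines how the energy is distributed over wave numbers.

In this article we first show that a vortex line needs its share of kinetic energy in every window of wave numbers separately. We then combine this bound with the conservation laws, and finally apply it to the quenches of Ref.~\cite{NSG}. The proofs are in the supplementary material.

\textit{Classical-field model.}
Consider bosons of mass $m$ and healing length $\xi$ in a periodic cube of side $L$. We measure lengths in units of $L$, time in units of $2mL^2/\hbar$, and density in units of its mean. With $\eps=\xi/L$ the GPE is
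\begin{equation}\label{GPE}
 i\partial_t\psi=-\nabla^2\psi+\eps^{-2}(|\psi|^2-1)\psi .
\end{equation}
Finite-energy solutions exist for all times \cite{Bourgain}. They conserve $N=\int|\psi|^2$ and
\begin{equation}
 H=\int\frac{|\nabla\psi|^2}{2}+\frac{(1-|\psi|^2)^2}{4\eps^2},\qquad P=\int j,
\end{equation}
where $j=\mathrm{Im}(\psi^*\nabla\psi)$. The occupations are $n_k=|\hat\psi_k|^2$, $k\in2\pi\mathbb Z^3$.

Let $\Lambda=\ln(1/\eps)$. A vortex line has energy $\pi\Lambda$ per unit length. We consider families of states with $\eps\to0$ and
\begin{equation}\label{energy}
 H\le C_0\Lambda
\end{equation}
for an arbitrary constant $C_0$. Sound may thus carry any fixed multiple of the vortex energy. Along a subsequence, the vorticity $\omega=\nabla\times j/2\pi$ converges to a system $\Gamma$ of closed, possibly rough, lines \cite{JS}. Their total length, counted with multiplicity, is $|\Gamma|$.

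We call $k_1<|k|\le k_2$ a \emph{window}, of width $W=\ln(k_2/k_1)$, if
\begin{equation}\label{window}
 k_1\ge\Lambda^2,\qquad k_2\le\frac1{\eps\Lambda},\qquad \frac{W}{\ln\Lambda}\to\infty .
\end{equation}
Windows can lie anywhere between the box and core scales, up to logarithms, and can be a vanishing fraction of that range. The spectrum in a window is measured by
\begin{equation}\label{Ldef}
 \LL(k_1,k_2)=\frac1{2\pi W}\sum_{k_1<|k|\le k_2}k^2n_k .
\end{equation}
The Porod law $n_k=4\pi^3\LL\,k^{-5}$ gives the value $\LL$ in every window. All statements below about $k^{-5}$ are meant in this averaged sense.

\textit{Momentum distribution.}
The lines $\Gamma$ bound an oriented surface. Its vector area $A(\Gamma)$ is defined up to integer vectors, since closed surfaces can wrap around the box. Let $I(A)$ be the infimum of $|\Gamma|$ at given $A$, and let $|A|$ be the distance from $A$ to $\mathbb Z^3$. Then
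\begin{equation}\label{iso}
 I(A)\ge\min\{2\sqrt{\pi|A|},\,2\}.
\end{equation}
For $0<|A|<1/\pi$ we have $I(A)=2\sqrt{\pi|A|}$, attained only by a circle.

\textbf{Theorem 1.} \emph{Assume (\ref{energy}), $\omega\to\Gamma$, and $P/2\pi\to A$ modulo $\mathbb Z^3$. Then in every window}
\begin{equation}\label{thm1}
 \liminf_{\eps\to0}\LL(k_1,k_2)\ \ge\ |\Gamma|\ \ge\ I(A).
\end{equation}

The first inequality is the central result. Excess energy at one scale cannot make up for a deficit at another.

It also fixes the exponent. Suppose that $\Gamma\ne0$ and $n_k\propto k^{-\zeta}$ across a window. The energies in the first and last thirds of the window differ by a factor of order $e^{2|5-\zeta|W/3}$. For $\zeta\ne5$ this exceeds every power of $\Lambda$. But the smaller energy is at least of order $W$ by (\ref{thm1}), and the larger is at most $C_0\Lambda$. Hence $\zeta=5$. In particular, a vortex tangle obeying (\ref{energy}) cannot have a $k^{-4}$ range.

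\textit{Critical slowing down.}
Take initial states with
\begin{equation}
 \frac{H}{\pi\Lambda}\to\LL_H,\qquad \frac{P}{2\pi}\to A,\qquad\omega\to\Gamma_0 .
\end{equation}
Here $\LL_H$ is the length the lines would have if they held all the energy. Let $\Gamma_0$ consist of smooth disjoint loops. Choose a smooth field $X$ with $|X|\le1$ that equals the unit tangent on $\Gamma_0$, and define $\ell$ by $\ell^{-2}=\sup\|\nabla(\nabla\times X)\|$. If the spacing and bending of the lines have a single scale, $\ell$ can be taken of that order.

\textbf{Theorem 2.} \emph{Evaluate the solutions of (\ref{GPE}) at any times $t_\eps\ge0$. Put $\tau=\limsup\Lambda t_\eps\in[0,\infty]$ and}
\begin{equation}\label{Lstar}
 \LL_*=\max\big\{I(A),\ |\Gamma_0|-2\LL_H\tau/\ell^2\big\}.
\end{equation}
\emph{Then in every window}
\begin{equation}\label{lower}
 \LL(k_1,k_2)\ge\LL_*-o(1).
\end{equation}
\emph{If $W/\Lambda$ stays bounded away from zero, also}
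\begin{equation}\label{upper}
 \LL(k_1,k_2)\le\LL_*+(\LL_H-\LL_*)\frac{\Lambda}{W}+o(1).
\end{equation}
\emph{For arbitrary $\Gamma_0$ both bounds hold with $\LL_*=I(A)$. For every $A$ there are initial states with $\LL_H=I(A)$.}

No assumption is made about reconnections, Kelvin waves or emitted sound. There are three consequences.

(i) A tangle that initially holds all the energy, $\LL_H=|\Gamma_0|$, has the spectrum $4\pi^3|\Gamma_0|k^{-5}$. In physical units it keeps this spectrum, up to a relative error $\delta\Lambda/W$, at least until
\begin{equation}
 t=\delta\,\frac{m\ell^2}{\hbar\ln(L/\xi)} .
\end{equation}
The time scale of Svistunov's estimate for the decay of a tangle \cite{Svistunov} is thus a rigorous lower bound.

(ii) If $A\ne0$, the spectrum stays above $4\pi^3I(A)k^{-5}$ \emph{uniformly for all times}. The exception $A=0$ requires all three components of the momentum to take quantized values. Otherwise the gas never loses its last vortex line.

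(iii) If $\LL_H=I(A)$, the bounds coincide, and the spectrum equals $4\pi^3I(A)k^{-5}$ for all times. For $0<|A|<1/\pi$ the vortex remains a single ring of radius $L\sqrt{|A|/\pi}<L/\pi$. The ideal NTFP of Ref.~\cite{NSG} is therefore stable, and its radius is fixed by the momentum.

\textit{Outcome of the cooling quench.}
The quenches of Ref.~\cite{NSG} start with more energy than (\ref{energy}) allows. For them we determine the state of thermal equilibrium. Keep the modes $|k|\le K$ and give them independent uniform phases and occupations
\begin{equation}\label{quench}
 n_k\propto\frac{\nu_k}{k_0^\alpha+|k|^\alpha},\qquad\alpha>2,
\end{equation}
normalized to $N=1$. The $\nu_k$ are independent exponential variables of unit mean. Let $H_K$ and $P_K$ be the energy and momentum of one realization. Its microcanonical ensemble is the uniform measure on the shell
\begin{equation}\label{shell}
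 |N-1|\le\delta,\quad|P-P_K|\le\delta,\quad|H-H_K|\le\delta .
\end{equation}
This measure is invariant under the truncated GPE.

\textbf{Theorem 3.} \emph{Let $K\to\infty$ and then $\delta\to0$, at fixed $\eps$ and $k_0$. The following limits hold in probability.}

\emph{(a) For $2<\alpha\le3$, $n_k\to0$ for every fixed $k\neq0$, and}
\begin{equation}\label{fraction}
 n_0\to\frac{2\alpha-4}{5-\alpha}.
\end{equation}

\emph{(b) For $\alpha>3$, $P_K\to P$, and $A=P/2\pi$ is almost surely nonzero modulo $\mathbb Z^3$. Every finite set of modes concentrates on the values taken by minimizers of $H$ at $N=1$ and momentum $P$. As $\eps\to0$, these minimizers satisfy $\LL(k_1,k_2)\to I(A)$ in every window with $W/\Lambda$ bounded away from zero.}

Concentration on energy minimizers is familiar from Refs.~\cite{Jordan,Chatterjee}, and (\ref{fraction}) agrees with the weak-coupling condensate fraction of Ref.~\cite{Connaughton}. The new point is the role of the random momentum left by the quench. For $\alpha>3$ the thermal cloud absorbs the excess energy but holds a vanishing share of the particles. It cannot carry this momentum, which therefore stays in a vortex line.

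For $k_0L\gg1$ in physical units, the variance of $\sum_kk\,n_k$ gives $|A|\sim(k_0L)^{-1/2}$. The equilibrium state is then one ring, with a typical radius of order $L^{3/4}k_0^{-1/4}$.

The threshold $\alpha=3$ is the value found numerically for the transient in Ref.~\cite{NSG}, though we prove it only for the equilibrium state. The order of limits matters. At a fixed cutoff, as in those simulations, the cloud can take up momentum and rings can contract \cite{Krstulovic}.

\textit{Summary.}
The $k^{-5}$ spectrum of a vortex tangle is a lower bound, valid window by window with a sharp amplitude, for all states with energy of the order of the vortex energy. Under the GPE in a periodic box it persists for all times unless the momentum is quantized. In the continuum limit it is also the equilibrium spectrum of the quenches with $\alpha>3$.

The results are asymptotic in $\xi/L$, and those for all times rely on the absence of walls. Theorem 3 describes the late-time dynamics only if the gas thermalises, which Ref.~\cite{NSG} also assumes. We have not proved that the quench (\ref{quench}) passes through a dense tangle, nor the coarsening law $\ell\sim t^{1/2}$.

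\section*{Supplementary Material}

Below, $C$ and $c$ denote positive constants independent of $\eps$, except in the last part, where $\eps$ is fixed. Norms without a label are $L^2$ norms. We write $j(f)$ and $\omega(f)$ for the current and vorticity of a field $f$.

\textit{Results used.}
The proof of Theorem 1 relies on two standard results.

\emph{Compactness} \cite{JS}. Under (\ref{energy}), a subsequence of $\omega$ converges in the dual of $C^{0,\gamma}$, for every $0<\gamma\le1$. The limit $\Gamma$ is an integer rectifiable 1-current with finite length and no boundary. Such a current is a countable sum of closed Lipschitz loops whose lengths add up to $|\Gamma|$ \cite{Federer}.

\emph{Growth of discs} \cite{Balls}. Let finitely many closed discs in the plane have total radius $r_0$, and let $r>r_0$. They can be covered by disjoint closed discs $B$ of total radius $r$ with the following property. If $v$ is defined on $B$ and $|v|\ge\rho>0$ there outside the original discs, then
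\begin{equation}\label{balls}
 \int_B|\nabla v|^2\ge2\pi\rho^2|d_B|\ln(r/r_0),
\end{equation}
where $d_B$ is the winding number of $v$ on $\partial B$.

We also use that $j(f)-j(g)$ equals $\mathrm{Im}[(f-g)^*\nabla(f+g)]$ up to a gradient. For a smooth vector field $X$ this gives
\begin{equation}\label{cont}
 \Big|\int X\cdot[\omega(f)-\omega(g)]\Big|\le C_X\|f-g\|\,\|\nabla(f+g)\| .
\end{equation}

\textit{Proof of the spectral bound.}
We prove $\liminf\LL(k_1,k_2)\ge|\Gamma|$. The idea is to filter the field at $k_2$, which gives vortex cores of size about $1/k_2$. Within a distance $1/k_1$ of these cores, the modes below $k_1$ contribute almost no energy.

\emph{Step 1: filtering.} Put $\psi^\flat=\psi/\max(1,|\psi|)$. Then $|\psi^\flat|\le1$, $|\nabla\psi^\flat|\le|\nabla\psi|$ and
\[
 \|\psi-\psi^\flat\|\le\|1-|\psi|\|\le C\eps\sqrt\Lambda .
\]
Take a smooth radial function $0\le\mu\le1$ with $\mu=1$ for $|k|\le1/2$ and $\mu=0$ for $|k|\ge1$. Let $v$ and $u$ be obtained from $\psi^\flat$ by the Fourier multipliers $\mu(k/k_2)$ and $\mu(k/2k_1)$. The multiplier of $w=v-u$ is bounded by one and vanishes outside the window. Since $k_2\eps\sqrt\Lambda\to0$,
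\begin{equation}\label{w}
 \|\nabla w\|\le\sqrt{2\pi W\LL(k_1,k_2)}+o(1).
\end{equation}
Both filters are convolutions with rescalings of one Schwartz function. Since $|\psi^\flat|\le1$,
\begin{equation}\label{grad}
 |\nabla v|\le Ck_2,\qquad|\nabla u|\le Ck_1 .
\end{equation}
Plancherel's theorem gives $\|v-\psi^\flat\|\le2\|\nabla\psi\|/k_2$ and $\|\nabla v\|\le\|\nabla\psi\|$. Hence
\begin{equation}\label{GLv}
 \int|\nabla v|^2+k_2^2(1-|v|)^2\le C\Lambda .
\end{equation}

Define $g=v/\max(|v|,1/2)$. It satisfies $|g|\le1$, $|\nabla g|\le2|\nabla v|$ and $|g-v|\le|1-|v||$. So $\|g-\psi\|\le C\sqrt\Lambda/k_2$. By (\ref{cont}), $\omega(g)\to\Gamma$ as a distribution, because $\Lambda/k_2\to0$.

\emph{Step 2: slicing.} Fix a small ball $O$, a unit vector $e$, and a smooth function $b$ with $|b|\le1$ and compact support in $O$. Slice $O$ into discs $O_z$ normal to $e$. Let $q(z)$ be the integral over $O_z$ of the density in (\ref{GLv}), so that $\int q\,\dd z\le C\Lambda$. Put
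\[
 F(z)=\int_{O_z}b\;e\cdot\omega(g).
\]
An integration by parts in the slice gives $|F|\le C\sqrt q$. The slices with $q>\Lambda^3$ have measure at most $C\Lambda^{-2}$. By the Cauchy-Schwarz inequality they contribute at most $C\Lambda^{-1/2}$ to $\int|F|\,\dd z$.

\emph{Step 3: the remaining slices.} Let $q(z)\le\Lambda^3$. Consider the points of $O_z$ at which $||v|-1|>1/\Lambda$, within a fixed neighbourhood of $\mathrm{supp}\,b$ whose closure lies in $O$. By (\ref{grad}), each is the centre of a disc of radius $c/(\Lambda k_2)$ on which $||v|-1|>1/(2\Lambda)$. Each such disc contributes at least $c\Lambda^{-4}$ to $q$. A maximal disjoint family thus has at most $C\Lambda^7$ members. After their radii are doubled, they cover all these points and have total radius $r_0\le C\Lambda^6/k_2$.

Grow the discs to total radius $r=1/k_1$, and keep those that meet $\mathrm{supp}\,b$. For small $\eps$ they lie in the chosen neighbourhood. By (\ref{window}), $\ln(r/r_0)\ge(1-o(1))W$. Equation (\ref{balls}) with $\rho=1-1/\Lambda$ gives
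\begin{equation}\label{deg}
 (1-o(1))\,2\pi W\sum_B|d_B|\le\int_{\cup B}|\nabla v|^2 .
\end{equation}
The discs have total area at most $\pi/k_1^2$. By (\ref{grad}), $\int_{\cup B}|\nabla u|^2\le C$. Since $v=w+u$, for any $0<\kappa<1$ we get
\begin{equation}\label{split}
 \int_{\cup B}|\nabla v|^2\le(1+\kappa)\int_{O_z}|\nabla w|^2+C/\kappa .
\end{equation}

On the slice, $\pi e\cdot\omega(g)$ is the Jacobian determinant of $g$. It vanishes where $|v|>1/2$, is bounded by $2|\nabla v|^2$, and integrates to $\pi d_B$ over $B$. As $b$ varies by at most $C/k_1$ on each disc,
\begin{equation}\label{F}
 |F(z)|\le\sum_B|d_B|+Cq(z)/k_1 .
\end{equation}

\emph{Step 4: summation.} Insert (\ref{deg}) and (\ref{split}) into (\ref{F}) and integrate over $z$. Use $\Lambda/k_1\to0$ and $W\to\infty$, and then let $\kappa\to0$. The result is
\begin{equation}
 \Big|\int_\Gamma b\,e\cdot\dd l\Big|\le\liminf_{\eps\to0}\frac1{2\pi W}\int_O|\nabla w|^2 .
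\end{equation}
Sum this over finitely many disjoint balls, each with its own $e$ and $b$. By (\ref{w}), the right-hand sides add up to at most $\liminf\LL(k_1,k_2)$. The supremum of the left-hand sums is the total variation $|\Gamma|$, by the Besicovitch covering theorem. This proves the first inequality of Theorem 1.

\textit{Momentum and enclosed area.}
The second inequality follows from $A(\Gamma)=A$, which we now prove.

As a limit of curls, $\Gamma$ has zero total winding around the box. It therefore bounds an integer rectifiable surface. Let $s$ be the vector area measure of this surface, so that $\nabla\times s=\Gamma$ and $A(\Gamma)=\int s$. Define
\begin{equation}\label{BS}
 j_*=2\pi\nabla\times(-\nabla^2)^{-1}\Gamma+2\pi\int s ,
\end{equation}
which lies in $L^p$ for $p<3/2$. The measure $j_*-2\pi s$ has zero curl and zero mean. It is thus the gradient of a periodic function $\theta$ of bounded variation, whose only singularities are jumps by multiples of $2\pi$. By the chain rule, $u_*=e^{i\theta}$ satisfies $\nabla u_*=ij_*u_*$.

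Now let $g=\psi/\max(|\psi|,1/2)$. It has unit modulus outside a set of volume at most $C\eps^2\Lambda$, and it obeys (\ref{energy}) with a larger constant. The Cauchy-Schwarz inequality shows that
\[
 j(g)-j(\psi)\quad\text{and}\quad\nabla g-ij(g)g
\]
are $O(\eps\Lambda)$ in $L^1$. By compactness and the Sobolev embedding, $\omega(g)\to\Gamma$ in $W^{-1,p}$ for $1<p<3/2$. The transverse part of $j(g)$ therefore converges in $L^p$ to that of $j_*$. So, for some periodic $\vartheta$,
\[
 j(g)=j_*+\nabla\vartheta+P-2\pi\textstyle\int s+o(1)\quad\text{in }L^1 .
\]
Write $P-2\pi\int s=p+h$, with $p\in2\pi\mathbb Z^3$ and $h$ bounded. The periodic field
\[
 y=g\,\overline{u_*}\,e^{-i\vartheta-ip\cdot x}
\]
obeys $\nabla y=ihy+o(1)$ in $L^1$. It is bounded in $W^{1,1}$, so along a subsequence $h\to h_0$ and $y\to y_0$ in $L^1$. The limit has $|y_0|=1$ and $\nabla y_0=ih_0y_0$. It is a periodic plane wave, so $h_0\in2\pi\mathbb Z^3$. This proves $A(\Gamma)=A$ and completes Theorem 1.

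To obtain (\ref{iso}), split $\Gamma$ into loops of lengths $l_i$. If one loop winds around the box, another must do so too, and $|\Gamma|\ge2$. Otherwise each loop lifts to a closed curve in $\mathbb R^3$ with some vector area $a_i$. Projection along $a_i$ and the planar isoperimetric inequality give $|a_i|\le l_i^2/4\pi$. Hence $|A|\le|\Gamma|^2/4\pi$, with equality only for a single circle.

\textit{Time evolution.}
Since $H$ and $P$ are conserved, Theorem 1 applies to $\psi(t_\eps)$. Every subsequence has a further subsequence with a limiting vortex system $\Gamma$, and $|\Gamma|\ge I(A)$.

For the second bound on $|\Gamma|$ we test the momentum balance with an extension of the tangent, as in Refs.~\cite{Jerrard,JSm}. Equation (\ref{GPE}) gives
\[
 \partial_tj_b=-2\partial_a\mathrm{Re}(\partial_a\psi^*\partial_b\psi)+\text{a gradient}.
\]
Therefore
\begin{equation}
 \frac{\dd}{\dd t}\int X\cdot\omega=\frac1\pi\int\partial_a(\nabla\times X)_b\,\mathrm{Re}(\partial_a\psi^*\partial_b\psi).
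\end{equation}
This identity extends to finite-energy solutions by approximation. Its right-hand side is at most $2H/(\pi\ell^2)$ in modulus. Integrating in time yields
\[
 |\Gamma|\ge\int_\Gamma X\cdot\dd l\ge|\Gamma_0|-2\LL_H\tau/\ell^2 .
\]
Thus $|\Gamma|\ge\LL_*$, and (\ref{lower}) follows from Theorem 1.

For (\ref{upper}), apply (\ref{lower}) to the ranges $(\Lambda^2,k_1]$ and $(k_2,1/(\eps\Lambda)]$. A range too narrow to be a window has width $o(\Lambda)$ and can be dropped. Together these ranges hold an energy of at least $\pi\LL_*(\Lambda-W)-o(\Lambda)$. Hence
\[
 \pi W\LL(k_1,k_2)\le H-\pi\LL_*(\Lambda-W)+o(\Lambda),
\]
which is (\ref{upper}).

Theorem 1 applied to the widest window also gives $|\Gamma|\le\LL_H$. If $\LL_H=I(A)$, then $\Gamma$ is a shortest curve of area $A$, as used in consequence (iii).

\textit{States of least energy.}
Let $H_{\min}$ be the minimum of $H$ at $N=1$ and fixed momentum $P$, and let $A=P/2\pi$. We show that
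\begin{equation}\label{Hmin}
 H_{\min}/\pi\Lambda\to I(A).
\end{equation}
The lower bound follows from Theorem 1 in the widest window.

For the upper bound, fix $\kappa>0$ and take a nearly optimal system of loops. Keep finitely many, smooth them, and move them into general position. This gives disjoint smooth loops of total length at most $I(A)+\kappa$. We can arrange that their vector area is $A-a_0$ with $0<|a_0|<\kappa^2$. Add a disjoint circle with vector area $a$ near $a_0$, and call the result $\Gamma_a$. Choose its spanning surface so that $2\pi\int s=P+2\pi(a-a_0)$.

With $u_*$ as above, set
\[
 \psi_a=c_a\min\{1,d(x)/\eps\}\,u_*,
\]
where $d$ is the distance to $\Gamma_a$. The constant $c_a=1+O(\eps^2)$ ensures $N=1$. Near a smooth line, the Biot-Savart field (\ref{BS}) has modulus $1/d+O(1+|\ln d|)$. Hence $H=\pi|\Gamma_a|\Lambda+O(1)$.

The momentum of $\psi_a$ is continuous in $a$ and tends to $P+2\pi(a-a_0)$, uniformly near $a_0$. By Brouwer's theorem it equals $P$ for some $a$ once $\eps$ is small. Since $|\Gamma_a|\le I(A)+C\kappa$, this proves (\ref{Hmin}) and completes Theorem 2.

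\textit{Microcanonical ensemble.}
Now $\eps$ is fixed. Let $f_k=(k_0^\alpha+|k|^\alpha)^{-1}$. We first find the conserved quantities of the quench.

Before normalization the field is Gaussian, with $\langle\int|\psi|^4\rangle=2(\sum f_k)^2$. After normalization the interaction energy is therefore bounded in probability. The kinetic energy is $\sum k^2f_k\nu_k/(2\sum f_k\nu_k)$. Computing means and variances gives
\begin{equation}\label{sigma}
 \frac{6H_K}{K^2}\to\sigma=
 \begin{cases}\dfrac{3(3-\alpha)}{5-\alpha},&2<\alpha<3,\\[1ex]0,&\alpha\ge3.\end{cases}
\end{equation}

The sum $\sum kf_k\nu_k$ has mean zero and variance $\sum k^2f_k^2$. For $\alpha\le3$ this variance is $o((\sum f_k)^2)$, so $P_K\to P=0$. For $\alpha>3$ the variance and $\sum f_k$ both converge, and $P_K\to P$ almost surely. This $P$ has no atoms, because the $\nu_k$ have densities. Thus $A\ne0$ almost surely.

Passing to almost surely convergent subsequences, we may treat $H_K$ and $P_K$ as deterministic. In every case $\sigma=0$ or $P=0$.

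\emph{Step 1: the limiting problem.} Define
\begin{equation}
 \EE(\phi)=\frac{\|\nabla\phi\|^2}2+\frac{\int|\phi|^4+4\sigma\|\phi\|^2+2\sigma^2-1}{4\eps^2}.
\end{equation}
Minimize it under the constraint $\|\phi\|^2=1-\sigma$ and, if $\sigma=0$, also $P(\phi)=P$. Let $E_*$ be the minimum and $\mathcal M$ the set of minimizers. If $P=0$, then $\mathcal M$ consists of constants. If $\sigma=0$, then $\EE=H$ on the constraint set.

Sequences of bounded $\EE$ have subsequences that converge weakly in $H^1$ and strongly in $L^4$. Along them the constraints are continuous and $\EE$ is lower semicontinuous. So minimizers exist, and $\liminf H_K\ge E_*$. Moreover, for each $\eta>0$ there is $c_\eta\in(0,1]$ such that, for all small $\delta$,
\begin{equation}\label{gap}
 \EE(\phi)\ge E_*+c_\eta
\end{equation}
whenever $\phi$ meets the constraints within $2\delta$ and has $L^2$ distance greater than $\eta$ from $\mathcal M$.

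\emph{Step 2: the cloud.} Write $\psi=\phi+\chi$, where $\phi$ contains the modes $|k|\le Q$ and $Q$ is large and independent of $K$. The field $\chi$ has $D\simeq K^3/6\pi^2$ complex modes. Put
\[
 Y=\|\nabla\chi\|^2/2,\qquad DT=H_K-E_*+\delta/4 .
\]
Then $0<T\le C/K$. Lebesgue measure on $\chi$ equals $Ze^{Y/T}$ times a Gaussian probability measure, where $Z$ is a constant. Under this Gaussian measure, the $|\hat\chi_k|^2$ are independent exponentials of mean $2T/k^2$. By (\ref{sigma}), $\langle\|\chi\|^2\rangle\to\sigma$.

Suppose that $\|\nabla\phi\|^2/2\le E_*+1$ and $\|\phi\|^2\le2$. We claim that for $Q$ large, and then $K$ large,
\begin{align}
 &\big|\|\chi\|^2-\sigma\big|\le\delta,\label{t1}\\
 &|P(\chi)|\le\delta/2\quad\text{if }\sigma=0,\label{t2}\\
 &\textstyle\int|\psi|^4\ge\int|\phi|^4+4\sigma\|\phi\|^2+2\sigma^2-\delta,\label{t3}
\end{align}
except with probability $C_Qe^{-(E_*+1)/T}$.

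For (\ref{t1}) and (\ref{t2}), use the exponential Chebyshev inequality and $\ln\langle e^{x(\nu-1)}\rangle\le x^2$ for $|x|\le1/2$. With parameter $\pm Q^2/4T$, the logarithm of the generating function of the centred mass is at most $CQ^3$. So (\ref{t1}) fails with probability at most $C_Qe^{-Q^2\delta/8T}$. With parameter $\pm Q/4T$, the corresponding bound for a component of $P(\chi)$ is $CQ^2K$. This is $o(1/T)$ when $\sigma=0$. So (\ref{t2}) fails with probability at most $Ce^{-cQ\delta/T}$.

For (\ref{t3}), let $G(z)=|z|^4$ for $|z|\le R$ and $G(z)=4R^3|z|-3R^4$ otherwise. Then
\[
 |z|^4-|z|^6/R^2\le G(z)\le|z|^4 .
\]
The Sobolev inequality bounds $\int|\phi|^6$. For large $R$, the mean of $\int G(\phi+\chi)$ therefore exceeds the right-hand side of (\ref{t3}) by at least $\delta/2$. This functional is $4R^3$-Lipschitz in $L^2$, and the real coordinates of $\chi$ have variance at most $T/Q^2$. Gaussian concentration bounds the failure probability by $e^{-c\delta^2Q^2/(R^6T)}$. Choosing $Q$ large proves the claim.

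\emph{Step 3: volume of the exceptional set.} Let $V_\eta$ be the volume of the part of the shell (\ref{shell}) in which $\phi$ is further than $\eta$ from $\mathcal M$. On the shell,
\[
 Y\le H_K+\delta-\|\nabla\phi\|^2/2-U,
\]
where $U\ge0$ is the interaction term of $H$. The field $\phi$ ranges over a bounded set of fixed dimension.

There are three cases. If $\|\nabla\phi\|^2/2>E_*+1$, this inequality already gives a factor $e^{-(E_*+1)/T}$. If one of (\ref{t1})--(\ref{t3}) fails, Step 2 gives the same factor. Otherwise $\phi$ meets the constraints within $2\delta$, and
\[
 \|\nabla\phi\|^2/2+U\ge\EE(\phi)-C\delta\ge E_*+c_\eta-C\delta
\]
by (\ref{gap}). Altogether,
\begin{equation}\label{Vbad}
 V_\eta\le C_QZ\,e^{(H_K-E_*-c_\eta+C\delta)/T}.
\end{equation}

\emph{Step 4: volume of the shell.} Restrict $\phi$ to a small fixed ball around the projection of a minimizer, with $Q$ large. Under the Gaussian measure,
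\[
 \|\chi\|^2\to\sigma,\qquad P(\chi)\to0,
\]
\[
 \textstyle\int|\psi|^4\to\int|\phi|^4+4\sigma\|\phi\|^2+2\sigma^2
\]
in probability. Indeed, $\mathrm{Var}\,P(\chi)\le CT^2K$. The other two variances vanish by Wick's theorem, because the covariance function of $\chi$ is bounded and tends to zero in $L^2$.

The variable $Y/T$ has a Gamma distribution of shape $D$ and is independent of $\chi/\sqrt Y$. The event $|Y-DT|\le T$ has probability at least $c/\sqrt D$. Conditioning on it only rescales $\chi$ by a factor that tends to one in probability. The three limits therefore persist, and $\psi$ lies in the shell with conditional probability tending to one. The volume of the shell thus satisfies
\begin{equation}\label{Vall}
 V\ge c_{Q,\delta}\,Z\,D^{-1/2}e^{(H_K-E_*)/T}.
\end{equation}

For $C\delta<c_\eta$, equations (\ref{Vbad}) and (\ref{Vall}) and $1/T\ge cK$ give $V_\eta/V\to0$. Since $\eta$ is arbitrary and $Q$ can be arbitrarily large, the low modes concentrate on $\mathcal M$.

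For $\alpha\le3$, the minimizers are constants with $n_0=1-\sigma$, which is (\ref{fraction}). For $\alpha>3$ they minimize $H$ at $N=1$ and momentum $P$. By (\ref{Hmin}) they have $\LL_H=I(A)$, and (\ref{lower}) and (\ref{upper}) give their spectrum. This proves Theorem 3.

\end{document}
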